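\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\PHL}{\mathrm{PHL}}
\newcommand{\DSHL}{\mathrm{DSHL}}
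\newcommand{\AD}{\mathrm{AD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Lauchli}{L{\"a}uchli}

\title[Halpern-L\"auchli for infinitely many trees]{The Halpern-L\"auchli Theorem for Infinitely Many Trees and under Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Axiom of Choice refutes the Halpern-\Lauchli\ Theorem for infinitely many trees of uncountable regular height.
We show that without choice the theorem can be true.
In ZF, every strong partition cardinal $\ka$ satisfies the perfect subtree form for any number $\delta<\ka$ of trees, and the strong subtree form for finitely many trees with bounded finite branching.
The strong subtree form for infinitely many trees is refuted by AD, but it is consistent with $\ZF+\DC$ at $\om_2$, with no large cardinals.
The dense set form for all $\delta<\ka$ is consistent at a measurable $\ka$, relative to one measurable cardinal.
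Finally, $\AD^+$ implies Milliken's Theorem at $\om_1$, and hence that the $\om_1$-rationals have finite big Ramsey degrees.
\end{abstract}

\maketitle

\section{Introduction}

The Halpern-\Lauchli\ Theorem \cite{HL} is the pigeonhole principle for level products of finitely many trees of height $\om$.
Through Milliken's Theorem \cite{Milliken} it underlies much of the theory of big Ramsey degrees; see \cite{Todorcevic}.
Carlson and Simpson \cite{CS} strengthened it to a theorem on variable words.
Laver \cite{Laver84} extended it to infinitely many trees, with perfect subtrees in place of strong ones.

The uncountable theory began with Shelah \cite{Shelah91}, who worked at a cardinal $\ka$ that stays measurable when many Cohen subsets are added to it.
D\v{z}amonja, Larson and Mitchell \cite{DLM} used his method to compute the big Ramsey degrees of the $\ka$-rationals.
Dobrinen and Hathaway \cite{DH} isolated the principle $\HL(\delta,\sigma,\ka)$, for $\delta$ trees of height $\ka$ and $\sigma$ colors, and obtained it for finite $\delta$ from a $(\ka+\delta)$-strong cardinal.
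Later work treats tail cone versions \cite{Zhang}, preservation under forcing \cite{DH2}, and singular cardinals and failures in $L$ \cite{DS}.
For more than one tree, all the models found in these papers have three features in common.
The number of trees is finite, their height is a strong limit cardinal, and the construction uses forcing over large cardinals.

The main theorem of \cite{DH} was designed to reach infinitely many trees.
It assumes partition relations of infinite exponent, which hold under the Axiom of Determinacy, together with the measurability of $\ka$ after Cohen forcing.
No model of both assumptions was known.
The following questions therefore remained.

\begin{question}\label{q1}
Can the Halpern-\Lauchli\ Theorem hold for infinitely many trees of uncountable height? Can that height be measurable?
\end{question}

\begin{question}\label{q2}
Do AD and its partition relations imply the Halpern-\Lauchli\ Theorem at uncountable cardinals?
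\end{question}

\begin{question}\label{q3}
Can the theorems of Halpern-\Lauchli\ and Milliken hold at a successor cardinal?
\end{question}

All three have positive answers.
For infinitely many trees, however, one must distinguish the strong subtree form $\HL$, Laver's perfect subtree form $\PHL$, and the dense set form $\DSHL$.
These are defined in Section \ref{sec.2}.
There we also show that the route proposed in \cite{DH} cannot pass through a model of AD.
Under AD, the principle $\HL(\om,2,\ka)$ fails at every uncountable regular $\ka$ (Corollary \ref{cor.ADfails}).

In Section \ref{sec.3} we show that partition relations suffice for the perfect subtree form, with no forcing hypothesis.
By Theorem \ref{thm.PHL}, the relation $\ka\to(\ka)^\ka_2$ implies $\PHL(\delta,\sigma,\ka)$ for all $\delta,\sigma<\ka$.
By Theorem \ref{thm.CS}, it also implies the strong subtree form for finitely many trees with bounded finite branching.
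Such cardinals are measurable.
Under AD they include $\om_1$, by a theorem of Martin, and they are unbounded in $\Theta$; see \cite{Kleinberg} and \cite{KKMW}.

Section \ref{sec.4} gives the consistency of the other two forms for infinitely many trees.
Theorem \ref{thm.HLcon} produces a model of $\ZF+\DC_{\om_2}+\HL(\om,\om_1,\om_2)$ from ZFC alone.
Theorem \ref{thm.DSHLcon} produces, from one measurable cardinal, a model in which $\ka$ is measurable and $\DSHL(\delta,\sigma,\ka)$ holds for all $\delta,\sigma<\ka$.
This is the asymmetric dense set conclusion sought in \cite{DH}.

In Section \ref{sec.5} we assume $\AD^+$, which follows from AD in $L(\mathbb{R})$, and lift the finite-dimensional Ramsey theory of trees to $\om_1$.
The Halpern-\Lauchli\ Theorem holds for finitely many subtrees of ${}^{<\om_1}\om$, with real numbers as colors and with a club of levels.
In ZFC one cannot even ask for a stationary set of levels \cite{Zhang}.
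Milliken's Theorem holds as well, and the $\om_1$-rationals have finite big Ramsey degrees.
The degree of pairs is three, whereas it is two for $\mathbb{Q}$.
Choiceless partition relations on lexicographic orders with infinite exponents, which we do not consider, are studied in \cite{GSW}.
Section \ref{sec.6} lists what remains open.

\section{Variants of the Halpern-\Lauchli\ Theorem and obstructions for infinitely many trees}\label{sec.2}

We work in ZF.
Throughout, $\ka$ is an uncountable regular cardinal and $\delta,\sigma$ are nonzero ordinals below $\ka$.
A \emph{tree} is a nonempty set $T\sse{}^{<\ka}\ka$, closed under initial segments, such that
\begin{itemize}
\item every node has an immediate successor;
\item $T$ is closed under unions of chains of length less than $\ka$;
\item each level $T(\al)=T\cap{}^\al\ka$ is contained in ${}^\al\beta$ for some $\beta<\ka$.
\end{itemize}
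A tree is \emph{perfect} if every node extends to a node with at least two immediate successors.
In ZFC, for $\ka$ inaccessible, our perfect trees are the regular trees of \cite{DH}.
We do not require trees to be well-orderable; Fact \ref{fact.AC} shows that this is unavoidable.
The members of $\bigotimes_{i<\delta}T_i=\bigcup_{\al<\ka}\prod_{i<\delta}T_i(\al)$ are called \emph{level sequences}.

A tree $S\sse T$ is a \emph{strong subtree of $T$ with level set $A\in[\ka]^\ka$} if each node of $S$ with length in $A$ keeps all of its immediate successors in $T$, and every other node of $S$ keeps exactly one.

\begin{definition}
Each statement below concerns all trees $T_i$, $i<\delta$, and all colorings $c:\bigotimes_{i<\delta}T_i\to\sigma$.
\begin{enumerate}
\item $\HL(\delta,\sigma,\ka)$: There are strong subtrees $S_i\sse T_i$ with a common level set $A$ such that $c$ is constant on $\bigcup_{\al\in A}\prod_{i<\delta}S_i(\al)$.
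We write $\HL_\gamma$ for the restriction of this statement to trees $T_i\sse{}^{<\ka}\gamma$.
\item $\PHL(\delta,\sigma,\ka)$: If the $T_i$ are perfect, there are perfect trees $S_i\sse T_i$ and $A\in[\ka]^\ka$ such that $c$ is constant on $\bigcup_{\al\in A}\prod_{i<\delta}S_i(\al)$.
\item $\DSHL(\delta,\sigma,\ka)$: There are $\zeta<\ka$, nodes $t_i\in T_i(\zeta)$ and $\ve<\sigma$, with $\zeta=0$ if $\ve=0$, as follows.
For each $\zeta'\in[\zeta,\ka)$ there are $\zeta''\in[\zeta',\ka)$ and sets $X_i\sse T_i(\zeta'')$ such that every node of $T_i(\zeta')$ above $t_i$ has an extension in $X_i$, and $c$ has constant value $\ve$ on $\prod_{i<\delta}X_i$.
\end{enumerate}
\end{definition}

Two devices reduce these statements to the case of full trees without using choice.
Given a tree $T$, define $r_T:{}^{<\ka}\ka\to T$, preserving lengths and initial segments, as follows.
Let $r_T(s)(\beta)$ be $s(\beta)$ if $r_T(s\re\beta)\cat s(\beta)\in T$.
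Otherwise let it be the least $z$ with $r_T(s\re\beta)\cat z\in T$.

\begin{fact}\label{fact.retract}
$\HL_\gamma(\delta,\sigma,\ka)$ follows from its special case in which each $T_i$ is ${}^{<\ka}\gamma$.
\end{fact}

\begin{proof}
Apply the special case to the composition of $c$ with the maps $r_{T_i}$, obtaining $S_i$ and $A$.
Let $S_i'$ consist of those $s\in S_i$ that agree with $r_{T_i}(s)$ on $A\cap\lh(s)$.
Incomparable nodes of $S_i$ first differ at a member of $A$, so $r_{T_i}$ is one-to-one on $S_i'$.
It maps $S_i'$ isomorphically onto a strong subtree of $T_i$ with level set $A$.
\end{proof}

\begin{fact}\label{fact.perfect}
Suppose $f:{}^{<\ka}2\to T$ preserves proper extension and incomparability.
Then the initial segments of the values of $f$ form a perfect tree $T_f$.
Moreover, there is a function assigning to each $t\in T_f$ some $b_t\in{}^\ka2$ such that $t\sqsubseteq f(b_t\re\eta)$ for all large $\eta$.
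\end{fact}

\begin{proof}
Let $t$ be the union of a chain in $T_f$ of length less than $\ka$.
Define $b=b_t$ by letting $b(\eta)=0$ if and only if $t$ is comparable with $f((b\re\eta)\cat0)$.
It suffices to show by induction that $t$ is comparable with $f(b\re(\eta+1))$.

Let $t'\sqsubseteq t$ be in $T_f$, say $t'\sqsubseteq f(s)$ with $\lh(s)>\eta$.
If $s$ first differs from $b$ at some $\zeta<\eta$, then $t'$ is comparable with the incomparable nodes $f(s\re(\zeta+1))$ and $f(b\re(\zeta+1))$, so it lies below both.
In any case, then, $t'$ is comparable with $f((b\re\eta)\cat0)$ or with $f((b\re\eta)\cat1)$.
The same follows for $t$.
\end{proof}

\begin{fact}\label{fact.AC}
If $\delta$ is infinite and some perfect tree is well-orderable, then $\HL_2(\delta,2,\ka)$, $\PHL(\delta,2,\ka)$ and $\DSHL(\delta,2,\ka)$ all fail.
\end{fact}

\begin{proof}
A perfect tree contains a copy of ${}^{<\ka}2$, so $\bigotimes_{i<\delta}{}^{<\ka}2$ is well-orderable.
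Choose representatives for level sequences modulo changing finitely many of their nodes.
Color each level sequence by the parity of the number of nodes in which it differs from its representative.
Both colors occur on any product whose factors all have at least two elements.
\end{proof}

The strong subtree form also fails when there is too little choice.

\begin{theorem}\label{thm.wo}
Suppose $\HL_2(\delta,2,\ka)$ holds and $\ka$ does not inject into $\cP(\delta)$.
Then $\cP(\delta)$ is well-orderable.
\end{theorem}

\begin{proof}
Regard a level sequence $\langle t_i:i<\delta\rangle$ of length $\al$ as the sequence $w$ of its \emph{columns} $w(\beta)=\{i:t_i(\beta)=1\}$, for $\beta<\al$.
Let $B(w)$ be the Boolean subalgebra of $\cP(\delta)$ generated by $\{0\}$ and the columns of $w$.
This algebra is well-orderable.
Put $c(w)=1$ if there is $\beta<\al$ with $B(w\re(\beta+1))=B(w)$, and $0\in w(\beta)$ for the least such $\beta$.
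Otherwise put $c(w)=0$.
Let $S_i$ and $A$ be given by $\HL_2(\delta,2,\ka)$.

Suppose $w\in\prod_iS_i(\al)$ with $\al\in A$, and let $\al'$ be the next member of $A$.
For each $e\sse\delta$ there is a unique extension $w_e\in\prod_iS_i(\al')$ of $w$ with $w_e(\al)=e$.
Its $i$-th node depends only on whether $i\in e$, so
\begin{equation}\label{eq.columns}
w_e(\beta)=(w_\delta(\beta)\cap e)\cup(w_\emptyset(\beta)\setminus e)\qquad(\beta<\al').
\end{equation}
Call $w$ \emph{saturated} if all columns of $w_\emptyset$ and $w_\delta$ belong to $B(w)$.

Some $w$ is saturated.
Otherwise, start at level $\min A$ and repeatedly pass from $w$ to the first of $w_\emptyset,w_\delta$ that has a column outside $B(w)$, recording the first such column.
At limit stages take the union, and extend it in the unique way to the next available level of $A$.
This records $\ka$ distinct subsets of $\delta$.

Fix a saturated $w$ of length $\al$.
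If $e\notin B(w)$, then by \eqref{eq.columns} the least $\beta$ with $B(w_e\re(\beta+1))=B(w_e)$ is $\al$.
Thus $c(w_e)=1$ if and only if $0\in e$.
The same applies to $e\mathbin{\triangle}\{0\}$, contradicting homogeneity.
Hence $\cP(\delta)=B(w)$.
\end{proof}

Under AD there is no $\om_1$-sequence of distinct reals, so we obtain the following.

\begin{corollary}\label{cor.ADfails}
Under $\AD$, $\HL_2(\om,2,\ka)$ fails for every uncountable regular $\ka$.
\end{corollary}

\begin{remark}\label{rem.cohen}
The forcing hypothesis of \cite{DH} fails whenever some $\cP(\al)$, $\al<\ka$, is not well-orderable.
Cut a Cohen subset of $\ka$ into consecutive intervals of length $\al$, giving sets $x_\xi\sse\al$ for $\xi<\ka$.
No condition lists all of $\cP(\al)$, so by density new sets $x_\xi$ appear unboundedly often.
In the extension, $\ka$ is therefore singular or injects into $\cP(\al)$.
Either alternative excludes measurability.
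\end{remark}

\section{The Halpern-\Lauchli\ Theorem at a strong partition cardinal}\label{sec.3}

In this section we assume $\ka\to(\ka)^\ka_2$.
That is, for each coloring of $[\ka]^\ka$ in two colors there is $H\in[\ka]^\ka$ with $[H]^\ka$ monochromatic.
Here $[H]^\gamma$ is the family of subsets of $H$ of order type $\gamma$.
We identify sets of ordinals with their increasing enumerations, and write $u<v$ if every member of $u$ is below every member of $v$.

The usual constructions intersect one large set of levels for each tuple of nodes built so far.
Here those tuples cannot be well-ordered, so $\ka$-completeness does not help.
We instead apply the partition relation twice.
The first application gives all tuples of branches the same limiting color, and the second finds levels at which that color is attained.

\begin{definition}
A \emph{front} is a family $\cF$ of nonempty bounded subsets of $\ka$ such that each $H\in[\ka]^\ka$ has exactly one initial segment in $\cF$.
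An \emph{$\cF$-sequence} is a sequence $\vec u=\langle u_\eta:\eta<\gamma\rangle$ from $\cF$ with $u_\eta<u_\zeta$ for $\eta<\zeta$.
It is \emph{short} if $\gamma<\ka$, \emph{long} if $\gamma=\ka$, and \emph{in $H$} if each $u_\eta\sse H$.
\end{definition}

For $0<\gamma<\ka$, the family $[\ka]^\gamma$ is a front.
If $\cF$ and $\cG$ are fronts, then so is $\cF\oplus\cG=\{u\cup v:u\in\cF,\ v\in\cG,\ u<v\}$.
Each $H\in[\ka]^\ka$ is the union of exactly one long $\cF$-sequence.
So for every finite coloring of the long $\cF$-sequences in a set $K\in[\ka]^\ka$, there is $H\in[K]^\ka$ such that those in $H$ all have one color.

The next lemma uses the familiar interleaving argument for partition measures \cite{Kleinberg}.
The one after it is close in spirit to the almost everywhere uniformization results of Chan and Jackson \cite{CJ}.

\begin{lemma}\label{lem.select}
Let $\cF,\cG$ be fronts, let $K\in[\ka]^\ka$, and let $\chi$ map the long $\cF$-sequences in $K$ into $\sigma$.
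There is a long $\cG$-sequence $\vec v$ in $K$ such that $\chi$ is constant on the long $\cF$-sequences $\vec u$ satisfying $u_\eta\sse v_\eta$ for all $\eta$.
\end{lemma}

\begin{proof}
Color a long $\cF\oplus\cF$-sequence $\langle u_\eta\cup z_\eta:\eta<\ka\rangle$ according to whether $\chi(\vec u)$ is less than, equal to, or greater than $\chi(\vec z)$.
Let $H\in[K]^\ka$ be homogeneous.
Take a long $\cF$-sequence $\vec x$ in $H$, and put $\theta=\sigma+\om$.
The map $j\mapsto\chi(\langle x_{\theta\cdot\eta+j}:\eta<\ka\rangle)$ from $\theta$ to $\sigma$ can be neither strictly increasing nor strictly decreasing.
So $H$ is homogeneous for equality.

Now take a long $\cG\oplus\cF$-sequence $\langle v_\eta\cup z_\eta:\eta<\ka\rangle$ in $H$.
If $u_\eta\sse v_\eta$ for all $\eta$, then $\chi(\vec u)=\chi(\vec z)$.
\end{proof}

\begin{lemma}\label{lem.end}
Let $\cF,\cG$ be fronts, and let $g(\vec u,v)<\sigma$ be given for all short $\cF$-sequences $\vec u$ and all $v\in\cG$.
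There is $H\in[\ka]^\ka$ such that for each short $\cF$-sequence $\vec u$ in $H$, the value $g(\vec u,v)$ is the same for all $v\in\cG$ which are contained in $H$ and lie above $\vec u$.
\end{lemma}

\begin{proof}
Call a long $\cG\oplus\cG\oplus\cF$-sequence $\langle y_\eta\cup z_\eta\cup u_\eta:\eta<\ka\rangle$ \emph{good} if $g(\vec u\re\eta,y_\eta)=g(\vec u\re\eta,z_\eta)$ for all $\eta$.
There is a good sequence in every $K\in[\ka]^\ka$.
Indeed, at stage $\eta$, cut the unused final segment of $K$ into $\ka$ members of $\cG$.
Let $y_\eta<z_\eta$ be the first two with equal values, and let $u_\eta$ be the next member of $\cF$.
We may therefore fix $K$ in which all long $\cG\oplus\cG\oplus\cF$-sequences are good.

Build $H\sse K$ by recursion, each time skipping two consecutive members of $\cG$ in what remains of $K$ and then taking the next point.
Let $\vec u$ be a short $\cF$-sequence in $H$ of length $\gamma$, and let $y<z$ be members of $\cG$ in $H$ above $\vec u$.
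Insert before each $u_\eta$ the two sets skipped just before $\min u_\eta$, put $y_\gamma=y$ and $z_\gamma=z$, and continue inside $K$.
The result is good, so $g(\vec u,y)=g(\vec u,z)$.
Any two choices of $y$ have a common $z$ above them.
\end{proof}

For $e:\ka\to\sigma$, write $\lim_\al e(\al)=\ve$ if there is $H\in[\ka]^\ka$ with $e(\sup y)=\ve$ for all $y\in[H]^\om$.
The limit exists by Lemma \ref{lem.end}.
Any two unbounded sets have subsets of type $\om$ with a common, arbitrarily large, supremum.
Hence the limit is unique, and every unbounded set has arbitrarily high subsets $y$ of type $\om$ with $e(\sup y)=\ve$.

\begin{theorem}\label{thm.PHL}
If $\ka\to(\ka)^\ka_2$, then $\PHL(\delta,\sigma,\ka)$ holds for all $\delta,\sigma<\ka$.
\end{theorem}

\begin{proof}
First suppose that each $T_i$ is ${}^{<\ka}2$.
Let $\cF=[\ka]^\delta$ and $\cG=[\ka]^{2\cdot\delta}$.
For an $\cF$-sequence $\vec u$ and $\al<\ka$, let $t(\vec u,\al)$ be the level sequence whose $i$-th node is the characteristic function on $\al$ of $\{u_\eta(i):\eta<\lh(\vec u)\}$.
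For a long $\cG$-sequence $\vec v$ and $\vec s\in{}^\delta({}^\gamma2)$, where $\gamma\le\ka$, define the $\cF$-sequence
$$\vec v[\vec s\,]=\bigl\langle\{v_\eta(2\cdot i+s_i(\eta)):i<\delta\}:\eta<\gamma\bigr\rangle.$$
Suppose $\ell:\ka\to\ka$ satisfies $\bigcup_{\eta<\gamma}v_\eta\sse\ell(\gamma)\le\min v_\gamma$ for all $\gamma$.
Then $\vec v$ and $\ell$ determine a map $E$, sending a level sequence $\vec s$ of length $\gamma$ to $t(\vec v[\vec s\,],\ell(\gamma))$.
It acts coordinatewise, by maps $E_i$ which preserve proper extension and incomparability.

\underline{Step 1}:
For a long sequence $\vec u$, let $\ell_{\vec u}(\gamma)$ be the least ordinal including $\bigcup_{\eta<\gamma}u_\eta$.
Apply Lemma \ref{lem.select} to
$$\chi(\vec u)=\lim\nolimits_\gamma c(t(\vec u,\ell_{\vec u}(\gamma))),$$
obtaining $\vec v$ and a constant value $\ve$.
Let $E$ be determined by $\vec v$ and $\ell_{\vec v}$, and put $c'=c\circ E$.
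For $\vec b\in{}^\delta({}^\ka2)$, the functions $\ell_{\vec v[\vec b\,]}$ and $\ell_{\vec v}$ agree at limit ordinals.
Therefore
\begin{equation}\label{eq.limit}
\lim\nolimits_\gamma c'(\vec b\re\gamma)=\chi(\vec v[\vec b\,])=\ve\qquad\text{for every }\vec b\in{}^\delta({}^\ka2).
\end{equation}

\underline{Step 2}:
Apply Lemma \ref{lem.end} to the fronts $\cF$ and $[\ka]^\om$ and the function $g(\vec u,y)=c'(t(\vec u,\sup y))$, obtaining $H$.
For a short $\vec u$ in $H$, the common value of $g(\vec u,y)$ is $\lim_\al c'(t(\vec u,\al))$, which is $\ve$ by \eqref{eq.limit}.
Take a long $[\ka]^\om\oplus\cG$-sequence $\langle y_\eta\cup v'_\eta:\eta<\ka\rangle$ in $H$.
Let $E'$ be determined by $\vec v\,'$ and $\ell'(\gamma)=\sup y_\gamma$.
For each level sequence $\vec s$ of length $\gamma$,
$$c(E(E'(\vec s\,)))=g(\vec v\,'[\vec s\,],y_\gamma)=\ve.$$
Put $f_i=E_i\circ E'_i$.
Then the trees $T_{f_i}$ and the range $A$ of $\ell_{\vec v}\circ\ell'$ are as required.

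Now let the $T_i$ be arbitrary perfect trees.
Define $\varphi_i:{}^{<\ka}2\to T_i$ by recursion.
If $\lh(s)$ is zero or a limit, $\varphi_i(s)$ is the first splitting node extending $\bigcup_{\eta<\lh(s)}\varphi_i(s\re\eta)$.
The node $\varphi_i(s\cat j)$ is the first splitting node extending the $j$-th immediate successor of $\varphi_i(s)$.
Apply the binary case to the coloring
$$\vec s\mapsto c(\langle\varphi_i(s_i)\re\lh(s_i):i<\delta\rangle),$$
obtaining $f_i$ and $A$, and put $S_i=T_{\varphi_i\circ f_i}$.
By Fact \ref{fact.perfect}, each $t\in S_i(\al)$ equals $\varphi_i(s)\re\al$ for a canonically chosen $s\in T_{f_i}(\al)$.
So $c$ is constant on $\bigcup_{\al\in A}\prod_iS_i(\al)$.
\end{proof}

For strong subtrees, the splitting has to occur exactly at the homogeneous levels.
We arrange this with a transfinite version of Shelah's proof of the Hales-Jewett Theorem \cite{Shelah88}, adding one letter at a time.

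A \emph{variable word} over $k<\om$ is a sequence $L\in{}^{<\ka}(k\cup\{*\})$ in which $*$ occurs.
Let $L[a]$ be the result of replacing each $*$ by $a$, and let $L^-$ be the part of $L$ before the first $*$.
Let $0^\al$ be the zero sequence of length $\al$.

\begin{lemma}\label{lem.scheme}
For $1\le k<\om$ there are fronts $\cF$ and $\cG$, words $w(u)\in{}^{<\ka}k$ for $u\in\cF$, variable words $L(v)$ over $k$ for $v\in\cG$, and sets $v^a\in\cF$ for $v\in\cG$ and $a<k$, such that the following hold.
\begin{enumerate}
\item $v^a\sse v$ and $w(v^a)=L(v)[a]$.
\item For each $H\in[\ka]^\ka$ there are $t\in{}^{<\ka}k$ and $\beta<\ka$ such that for every $y\in[H\setminus\beta]^\om$, some $v\in\cG$ with $v\sse H$ has $L(v)^-=t\cat0^{\sup y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, take $\cF=\cG=[\ka]^\om$, $L(v)=0^{\sup v}\cat{*}$, $w(v)=L(v)[0]$ and $v^0=v$.

Given the objects for $k$, we define primed objects for $k+1$.
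A member of $\cF'$ consists of two ordinals $p<r$ followed by successive sets $z_\xi$, $\xi<r$, where $z_\xi\in\cF$ for $\xi<p$ and $z_\xi\in\cG$ for $\xi\ge p$.
Its word $w'$ is the concatenation of
$$w(z_\xi)\quad(\xi<p),\qquad L(z_\xi)[k]\quad(p\le\xi<r).$$
A member $v$ of $\cG'$ consists of three ordinals $p<q<r$ followed by sets $z_\xi$, $\xi<r$, of the same kinds.
Its word $L'(v)$ is the concatenation of
$$w(z_\xi)\quad(\xi<p),\qquad L(z_\xi)\quad(p\le\xi<q),\qquad L(z_\xi)[k]\quad(q\le\xi<r).$$
To obtain $v^k$, delete $q$.
To obtain $v^a$ for $a<k$, delete $p$ and replace $z_\xi$ by $z_\xi^a$ for $p\le\xi<q$.
This gives (1).

For (2), let $p,q,r$ be the first three members of $H$, and let $z_\xi$, $\xi<p$, be the next members of $\cF$ in $H$.
Choose $z_p$ by applying (2) to the remainder of $H$, and then complete $v$ inside $H$.
The word $L'(v)^-$ is the concatenation of the $w(z_\xi)$, $\xi<p$, followed by $L(z_p)^-$.
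\end{proof}

Let $W=\langle L_\eta:\eta<\ka\rangle$ be a sequence of variable words.
For $s\in{}^\gamma k$ with $\gamma<\ka$, let $W(s)$ be the concatenation of the $L_\eta[s(\eta)]$, $\eta<\gamma$, followed by $L_\gamma^-$.
A composition of two maps of this form is again of this form.
The first assertion below is the analogue at $\ka$ of the Carlson-Simpson Lemma \cite{CS}.

\begin{theorem}\label{thm.CS}
Suppose $\ka\to(\ka)^\ka_2$, $\sigma<\ka$ and $1\le k,d<\om$.
For every $c:{}^{<\ka}k\to\sigma$ there is a $\ka$-sequence $W$ of variable words such that $c\circ W$ is constant.
Consequently $\HL_k(d,\sigma,\ka)$ holds.
\end{theorem}

\begin{proof}
Use the objects of Lemma \ref{lem.scheme}, and write $w(\vec u)$ for the concatenation of the $w(u_\eta)$.
Apply Lemma \ref{lem.end} to $c(w(\vec u)\cat L(v)^-)$.
This gives a set $K$, and a common value $c_1(\vec u)$ for each short $\vec u$ in $K$.
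Apply Lemma \ref{lem.select} in $K$ to $\chi(\vec u)=\lim_\gamma c_1(\vec u\re\gamma)$, obtaining $\vec v$ and a value $\ve$.
Let $W_1=\langle L(v_\eta):\eta<\ka\rangle$ and $c'=c\circ W_1$.
By (1), we have $c'(s)=c_1(\langle v_\eta^{s(\eta)}:\eta<\lh(s)\rangle)$.
Hence $\lim_\gamma c'(b\re\gamma)=\ve$ for all $b\in{}^\ka k$.

Next apply Lemma \ref{lem.end} to $c'(w(\vec u)\cat L(v)^-)$, obtaining $H$.
We claim that for each short $\vec u$ in $H$ the common value is $\ve$.
Take $t$ from (2), applied to the part of $H$ above $\vec u$, and put $b=w(\vec u)\cat t\cat0^\ka$.
There are arbitrarily high $y\in[H]^\om$ with $c'(b\re\sup y)=\ve$.
If $y$ is high enough, then $b\re\sup y=w(\vec u)\cat t\cat0^{\sup y}$, and this is $w(\vec u)\cat L(v)^-$ for some $v$ in $H$ above $\vec u$.
This proves the claim.
Now take any long $\cG$-sequence $\vec v\,'$ in $H$, and let $W_2=\langle L(v'_\eta):\eta<\ka\rangle$.
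By (1) and the claim, $c\circ W_1\circ W_2$ is constant.

Finally, a level sequence of $d$ nodes of ${}^{<\ka}k$ is a word over the finite alphabet ${}^dk$.
For $W$ over this alphabet, the $i$-th node of $W(s)$ depends only on the $i$-th node of $s$.
These nodes generate a strong subtree, whose levels are the positions of the first $*$ in each of the words of $W$.
Fact \ref{fact.retract} completes the proof.
\end{proof}

\section{Strong subtrees and dense sets for infinitely many trees}\label{sec.4}

In view of Theorem \ref{thm.wo}, we look for models in which the columns can be well-ordered but the trees cannot.
Both models below consist of hereditarily definable sets, as in \cite{Solovay}.
The first proof adapts the method of good quotients, due to Schlicht \cite{Schlicht} and used for Silver trees by Laguzzi \cite{Laguzzi}.
Their trees have height $\lambda$, and ours have height $\lambda^+$.

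\begin{theorem}\label{thm.HLcon}
Assume $\ZFC$. Let $\lambda=\lambda^{<\lambda}$ be uncountable and let $\ka=\lambda^+$.
Some cofinality-preserving forcing extension has an inner model of $\ZF+\DC_\ka$, closed under $\ka$-sequences, in which $\HL(\delta,\sigma,\ka)$ holds for all $\delta<\lambda$ and $\sigma<\ka$.

In particular, if $\ZF$ is consistent, then so is $\ZF+\DC_{\om_2}+\HL(\om,\om_1,\om_2)$.
\end{theorem}

\begin{proof}
Let $\bC(I)$ be the poset of partial functions from $I$ to $\lambda$ of size less than $\lambda$.
It is ${<}\lambda$-closed, $\ka$-c.c.\ and weakly homogeneous.
Let $G$ be generic for $\bC(\ka^+)$.
Let $\cN$ consist of the sets hereditarily definable in $V[G]$ from $\ka$-sequences of ordinals.
This is a model of ZF closed under $\ka$-sequences, so it satisfies $\DC_\ka$.
We prove the following.
\begin{itemize}
\item[$(\dagger)$] For each $c:{}^{<\ka}\lambda\to\lambda$ in $\cN$ there is $W:\ka\to\lambda\cup\{*\}$, with $A=W^{-1}\{*\}$ unbounded, such that $c$ is constant on the words which have length in $A$ and agree with $W$ off $A$.
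\end{itemize}
This suffices.
Indeed $W\in\cN$, and ${}^\delta\lambda$ has size $\lambda$ in $\cN$, so we may use it as the alphabet.
The nodes agreeing with the $i$-th coordinate of $W$ off $A$ form a strong subtree of ${}^{<\ka}\lambda$.
Thus $\HL_\lambda(\delta,\sigma,\ka)$ holds by Fact \ref{fact.retract}.
Since $\cN$ contains a sequence of injections $\beta\to\lambda$ for $\beta<\ka$, every tree is isomorphic there to a subtree of ${}^{<\ka}\lambda$.

Suppose that $c(t)=\ve$ is defined in $V[G]$ by $\varphi(t,\ve,z)$, where $z$ is a $\ka$-sequence of ordinals.
Then $z$ is added by $\ka$ coordinates of $G$.
Absorbing these into the ground model, we may assume $z\in V$.
Call $t\in{}^\beta\lambda$ \emph{good} if it is $\bC(\beta)$-generic over $V$ and $V[G]$ is a $\bC(\ka^+)$-generic extension of $V[t]$.
For good $t$, homogeneity shows that $c(t)=\ve$ if and only if $V[t]$ satisfies ``$\bC(\ka^+)$ forces $\varphi(t,\ve,z)$''.

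In $V$, for each $\beta<\ka$ of cofinality $\lambda$, choose $p_\beta\in\bC(\beta)$ deciding which $\ve$, if any, has this property for the generic word.
The domain of $p_\beta$ is bounded in $\beta$.
By Fodor's Lemma and $\lambda^{<\lambda}=\lambda$, there are $p$, $\ve$ and a stationary set $E\in V$ lying above $\dom(p)$ such that $c(t)=\ve$ for every good $t\supseteq p$ with length in $E$.

Let $\bQ$ consist of the partial functions $q\supseteq p$ from $\ka$ to $\lambda\cup\{*\}$, of size less than $\lambda$, which take the value $*$ only on $E$.
Since $\bQ\times\bC(\ka^+)\cong\bC(\ka^+)$, we may regard $V[G]$ as an extension by this product.
Let $W$ be the function added by $\bQ$.
By density, $A=W^{-1}\{*\}$ is an unbounded subset of $E$.
Fix $\beta\in A$, and let $t\in{}^\beta\lambda\cap V[G]$ agree with $W$ off $A$.
Then $t\supseteq p$, so it remains to show that $t$ is good.

By the chain condition, we can factor the product as $R\times R'$ so that $t$ has an $R$-name $\dot t$.
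Here $R$ is the restriction to a set of $\lambda$ coordinates which includes the first $\beta$ coordinates of $\bQ$, and $R'\cong\bC(\ka^+)$.
We may assume that $\dot t$ is forced to be a member of ${}^\beta\lambda$ agreeing with $W$ wherever $W\ne*$.
For $r\in R$, let $d(r)$ be the set of $\xi<\beta$ at which the $\bQ$-part of $r$ is defined.
Let $R^*$ consist of those $r$ which decide $\dot t\re d(r)$, and let $\pi(r)\in\bC(\beta)$ be the value decided.

The set $R^*$ is closed under unions of decreasing sequences of length less than $\lambda$, and $\pi$ commutes with these unions.
Since $\lambda$ is uncountable, an $\om$-step closure argument shows that $R^*$ is dense.
Suppose $r\in R^*$ and $u\in\bC(\beta)$ extends $\pi(r)$.
Adding $u\setminus\pi(r)$ to the $\bQ$-part of $r$ introduces no new $*$, so it gives $r'\le r$ in $R^*$ with $\pi(r')=u$.
Thus $\pi$ is a projection onto an open subset of $\bC(\beta)$.
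It follows that $t$ is generic, and that $V[G]$ is a generic extension of $V[t]$ by $(R^*/t)\times R'$, where
$$R^*/t=\{r\in R^*:\pi(r)\sse t\}.$$

In $V[t]$, the poset $(R^*/t)\times\bC(\lambda)$ has size $\lambda$, has antichains of size $\lambda$ below each condition, and has greatest lower bounds for decreasing sequences of length less than $\lambda$.
Any such poset contains a dense copy of ${}^{<\lambda}\lambda\setminus\{\emptyset\}$.
To see this, build $\lambda$ refining maximal antichains, taking greatest lower bounds at limits.
At step $\xi+1$, split each member into $\lambda$ pieces, each of which extends or is incompatible with the $\xi$-th condition.
So this poset is equivalent to $\bC(\lambda)$.
As $R'\cong\bC(\lambda)\times\bC(\ka^+)$, the poset $(R^*/t)\times R'$ is equivalent to $\bC(\ka^+)$, and $t$ is good.
\end{proof}

The dense set form can hold at a measurable cardinal for all $\delta<\ka$ simultaneously.
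The hypothesis of the next theorem is optimal, since a cardinal which is measurable in a model of ZF is measurable in an inner model of ZFC.

\begin{theorem}\label{thm.DSHLcon}
Assume $\ZFC$, and let $\ka$ be measurable.
Some forcing extension has an inner model of $\ZF+\DC_{<\ka}$ in which $\ka$ is measurable and $\DSHL(\delta,\sigma,\ka)$ holds for all $\delta,\sigma<\ka$.
\end{theorem}

\begin{proof}
Let $I$ be the set of inaccessible cardinals below $\ka$.
Let $G$ be generic for the Easton support iteration adding one Cohen subset to each $\lambda\in I$, and let $G_\al$ be its restriction to stages below $\al$.
We use the standard properties of this iteration.
It is $\ka$-c.c., and it preserves the inaccessibility of $\ka$ and of each $\lambda\in I$.
The part from stage $\lambda\in I$ onward is ${<}\lambda$-closed.
Finally, $V[G]$ is an extension of $V[G_{\lambda+1}]$ by the corresponding iteration on $(\lambda,\ka)$ as defined in that model.
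This last forcing is homogeneous, in the sense that its trivial condition decides all statements about members of $V[G_{\lambda+1}]$; see \cite{DF}.

Let $\cN$ consist of the sets hereditarily definable in $V[G]$ from parameters in $V\cup V_\ka^{V[G]}$.
Since $V$ is definable in $V[G]$ from a parameter in $V$ \cite{Laver07}, this is a model of ZF.
A sequence of fewer than $\ka$ parameters lies in some $V[G_\al]$ with $\al<\ka$, so it is definable from $G_\al$ and a name in $V$.
Hence $\cN$ is closed under ${<}\ka$-sequences and satisfies $\DC_{<\ka}$.
By homogeneity, each subset of $\ka$ in $\cN$ lies in some $V[G_\al]$ with $\al<\ka$.
The same then holds for each short sequence of such subsets in $\cN$.
By the L\'evy-Solovay Theorem, any measure on $\ka$ in $V$ generates one in $\cN$.

Let $\langle T_i:i<\delta\rangle$ and $c$ be given in $\cN$.
Let $\tilde c$ be the composition of $c$ with the maps $r_{T_i}$.
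Then $\tilde c(\vec t\,)=\ve$ is defined in $V[G]$ by a formula $\varphi(\vec t,\ve,z)$, with $z\in V[G_\al]$ for some $\al<\ka$.
For $\lambda\in I$ above $\al$ and $\delta$, let $R_\lambda$ be the set of $\delta$-sequences of members of ${}^{<\lambda}\lambda$ of equal length, ordered by extension.
This poset is the same in $V[G_\lambda]$ and $V[G]$.
In $V[G_\lambda]$ it is equivalent to the forcing used at stage $\lambda$.
Let $\dot\ve_\lambda\in V[G_\lambda]$ be an $R_\lambda$-name for the least $\ve<\sigma$ such that the iteration on $(\lambda,\ka)$ forces $\varphi(\vec t,\ve,z)$, where $\vec t$ is the $R_\lambda$-generic sequence, or for $0$ if there is none.
If $\vec t$ is $R_\lambda$-generic and $V[G_\lambda][\vec t\,]=V[G_{\lambda+1}]$, then $\tilde c(\vec t\,)$ is the value of $\dot\ve_\lambda$ under $\vec t$.

We claim that there are $\vec p$ and $\ve$, with $\vec p$ trivial if $\ve=0$, such that $\vec p$ forces $\dot\ve_\lambda=\ve$ for unboundedly many $\lambda$.
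This is clear if the trivial condition forces $\dot\ve_\lambda=0$ unboundedly often.
Otherwise, for all large $\lambda\in I$ choose $\vec p_\lambda\in V_\lambda^{V[G]}$ forcing a nonzero value, and apply Fodor's Lemma in $V[G]$.

Let $\zeta$ be the length of $\vec p$ and let $t_i=r_{T_i}(p_i)$.
Given $\zeta'\ge\zeta$, take $\lambda>\zeta'$ as in the claim with $T_i(\zeta')\sse{}^{\zeta'}\lambda$ for all $i$.
Fix an $R_\lambda$-generic $\vec g$ with $V[G_\lambda][\vec g\,]=V[G_{\lambda+1}]$.
For $x\in T_i(\zeta')$ above $t_i$, put
$$x^*=p_i\cup x\re[\zeta,\zeta')\cup g_i\re[\zeta',\lambda).$$
Then $r_{T_i}(x^*)$ extends $x$.
Let $X_i$ be the set of these nodes $r_{T_i}(x^*)$.
Every sequence $\langle x_i^*:i<\delta\rangle$ arises from $\vec g$ by replacing an initial segment with a condition extending $\vec p$.
So it is generic, it generates $V[G_{\lambda+1}]$, and it has $\tilde c$-color $\ve$.
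Thus $c$ has value $\ve$ on $\prod_iX_i$.
Finally, $\langle X_i:i<\delta\rangle\in V_\ka^{V[G]}\sse\cN$.
\end{proof}

\section{Milliken's Theorem holds at $\om_1$, under $\AD^+$}\label{sec.5}

We use two known theorems.
The first, due to Solovay, is that AD makes $\om_1$ measurable \cite{Kanamori}.
The second is Woodin's basis theorem \cite{ST}.
It states, under $\AD^+$, that if some set of reals satisfies a formula whose quantifiers range over reals and integers, then some Suslin and co-Suslin set satisfies it.
Recall that a set is \emph{Suslin} if it is the projection $p[T]$ of a tree $T$ of finite sequences from $\om\times\gamma$, for some ordinal $\gamma$.

Put $\Lambda_\xi=\om\times{}^{<\om}\xi$.
In this section a \emph{word} is a function $w$ on an ordinal such that $w(\xi)\in\Lambda_\xi$ for all $\xi$.
Everything will follow from one coherence theorem.

\begin{theorem}\label{thm.coherent}
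Assume $\AD^+$.
Suppose $F(w)\sse\Lambda_{\lh(w)}$ is given for each word $w$ of countable length.
There are a word $W$ of length $\om_1$ and a club $C\sse\om_1$ such that
$$F(w\re\al)=F(w)\cap\Lambda_\al$$
whenever $\al<\beta$ are in $C$ and $w$ is a word of length $\beta$ agreeing with $W$ off $C$.
\end{theorem}

The letters of $w$ on $C$ are arbitrary, and may code any real.
The point of the proof is that $w$ is nevertheless generic over a model which computes $F(w)$.

Let $N$ be a countable transitive model of $\ZFC^-$ in which $U_0$ is a normal measure on $\ka_0$ and $V_{\ka_0+2}$ exists.
Suppose that its iterated ultrapowers $N_\al$, $\al<\om_1$, are well-founded.
Write $j_{\al\beta}$ for the iteration maps, $\ka_\al=j_{0\al}(\ka_0)$ and $U_\al=j_{0\al}(U_0)$.
We use the following standard facts \cite[\S19]{Kanamori}.
The set $C=\{\ka_\al:\al<\om_1\}$ is club in $\om_1$.
For $\al<\beta$, the models $N_\al$ and $N_\beta$ have the same $V_{\ka_\al+1}$.
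Each member of $N_\al$ has the form $j_{0\al}(f)(a)$, where $f\in N$ is a function on $[\ka_0]^{<\om}$ and $a$ is a finite subset of $\{\ka_\xi:\xi<\al\}$.
Fix an enumeration $\langle f_n:n<\om\rangle$ of these functions.
It well-orders all the $N_\al$ uniformly.

In $N$, let $\bP$ consist of the partial functions $p$ on $\ka_0$ such that $p(\xi)\in\Lambda_\xi$ and $\dom(p)\cap\gamma$ is bounded in $\gamma$ for each inaccessible $\gamma\le\ka_0$.
Let $\bP\re\gamma$ be the set of conditions with domain contained in $\gamma$, and put $\bP^\al=j_{0\al}(\bP)$.
Thus $\bP^{\al+1}\re\ka_\al=\bP^\al$.
A word $w$ of length $\ka_\al$ is \emph{generic} if each dense open subset of $\bP^\al$ in $N_\al$ has a member contained in $w$.
Such a word is also generic over $N_{\al+1}$.
The next lemma adapts the construction of generics over $L$ from Silver indiscernibles; see \cite{Friedman}.

\begin{lemma}\label{lem.generic}
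There is a word $W$ of length $\om_1$ such that every word with length in $C$ which agrees with $W$ off $C$ is generic.
The pair $(W,C)$ is uniformly definable over the hereditarily countable sets from $N$, $U_0$ and $\langle f_n:n<\om\rangle$.
\end{lemma}

\begin{proof}
All choices below are made using the well-orderings above, which gives the definability.
Let $W\re\ka_0$ be generic over the countable model $N$, and put $W(\ka_\al)=(0,\emptyset)$.

Let $\bQ_\al$ consist of the conditions in $\bP^{\al+1}$ with domain contained in $(\ka_\al,\ka_{\al+1})$.
In $N_{\al+1}$, it is closed under unions of decreasing sequences of length at most $\ka_\al$.
The sets
$$Y_n=\{j_{0,\al+1}(f_n)(a):a\in[\ka_\al+1]^{<\om}\}\qquad(n<\om)$$
cover $N_{\al+1}$.
Each belongs to $N_{\al+1}$ and has size at most $\ka_\al$ there.
So we can choose $q_0\sse q_1\sse\cdots$ in $\bQ_\al$ such that $q_n$ lies in every dense open subset of $\bQ_\al$ belonging to $Y_n$.
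Let $W$ be $\bigcup_nq_n$ on $(\ka_\al,\ka_{\al+1})$.

Suppose $w$ agrees with $W$ off $C$.
We show by induction that $w\re\ka_\al$ is generic whenever $\ka_\al\le\lh(w)$.
If $\al$ is a limit, each dense open $D\sse\bP^\al$ in $N_\al$ is $j_{\xi\al}(D')$ for some $\xi<\al$.
Some $p\in D'$ is contained in $w$, and $p=j_{\xi\al}(p)\in D$.

For the successor step, let $D\in N_{\al+1}$ be dense open in $\bP^{\al+1}$.
For $q\in\bQ_\al$ put
$$D_q=\{p\in\bP^\al:p\cup\{(\ka_\al,w(\ka_\al))\}\cup q\in D\}.$$
Given $p$ and $q$, there are extensions $p'$ and $q'$ with $p'\in D_{q'}$.
Working in $N_{\al+1}$ and treating the $\ka_\al$ conditions $p$ in turn, we see that the $q$ for which $D_q$ is dense form a dense open subset of $\bQ_\al$.
So some such $q$ is contained in $W$.
Since $D_q\in N_\al$, some $p\in D_q$ is contained in $w$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.coherent}]
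Code hereditarily countable sets by reals in the usual way.
For $i<2$, let $X_i$ be the set of codes of pairs $(w,e)$ such that $w$ is a word, $e\in\Lambda_{\lh(w)}$, and ``$e\in F(w)$'' has truth value $i$.
We show that some pair $(W,C)$ supplied by Lemma \ref{lem.generic} works.
The assertion that $X_0,X_1$ arise from a function $F$ for which no such pair works needs only quantifiers over reals and integers.
By the basis theorem, we may therefore assume that $X_i=p[T_i]$ for $i<2$.
Put $T=(T_0,T_1)$.

Let $\mu$ be a measure on $\ka=\om_1$, and let $M=L[T,\mu]$.
This is a model of ZFC with a normal measure $U$ on $\ka$.
Each member of $V_\ka^M$ is countable in $V$.
So for posets in $V_\ka^M$, generic filters over $M$ exist in $V$ through every condition.
Let $\varphi(w,e,i,T)$ be the statement
\begin{center}
``$\mathrm{Col}(\om,\lh(w)+\om)$ forces that some code of $(w,e)$ belongs to $p[T_i]$.''
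\end{center}
In $V$, every code of such a pair $(w,e)$ lies in the appropriate $p[T_i]$.
By absoluteness of well-foundedness, the same is true in each generic extension of $M$ lying in $V$.
Hence $M$ satisfies
\begin{equation}\label{eq.total}
(\forall\gamma<\ka)\quad\bP\re\gamma\Vdash(\forall e\in\Lambda_\gamma)(\exists i<2)\ \varphi(\dot w,e,i,T),
\end{equation}
where $\bP$ is defined in $M$ from $\ka$, and $\dot w$ names the generic word.

In $M$, take a large regular $\theta$ and a countable elementary submodel of $H_\theta^M$ containing $T$ and $U$.
Let $N$ be its transitive collapse.
Let $k_\al:M\to M_\al$ be the $\al$-th iterated ultrapower of $M$ by $U$, formed in $M$.
The usual copying construction embeds $N_\al$ elementarily into $k_\al(H_\theta^M)$, sending the image $T^\al$ of $T$ in $N_\al$ to $k_\al(T)$.
So $N_\al$ is well-founded, and $p[T_i^\al]\sse p[k_\al(T_i)]$.
Also $X_i\sse p[k_\al(T_i)]$.

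The tree of attempts to build a common member of $p[T_0]$ and $p[T_1]$ has a rank function in $M$.
Its image under $k_\al$ therefore has a rank function too, so $p[k_\al(T_0)]$ and $p[k_\al(T_1)]$ are disjoint in $V$.
Thus $p[T_i^\al]\cap X_{1-i}=\emptyset$.
Since collapse generics over countable models exist, we conclude the following.
\begin{itemize}
\item[$(\ddagger)$] If $w$ is generic of length $\ka_\al$, $e\in\Lambda_{\ka_\al}$, and $N_{\al+1}[w]\models\varphi(w,e,i,T^{\al+1})$, then ``$e\in F(w)$'' has truth value $i$.
\end{itemize}

Take $W$ and $C$ from Lemma \ref{lem.generic}.
Let $\al<\beta$, let $w$ have length $\ka_\beta$ and agree with $W$ off $C$, and let $e\in\Lambda_{\ka_\al}$.
By \eqref{eq.total} in $N_{\al+1}$ and genericity, there are $i<2$ and $p\in\bP^\al$ contained in $w$ such that
$$N_{\al+1}\models p\Vdash_{\bP^\al}\varphi(\dot w,e,i,T^{\al+1}).$$
By \L o\'s's Theorem, this is equivalent to
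$$N_\al\models\{\gamma<\ka_\al:p\Vdash_{\bP^\al\re\gamma}\varphi(\dot w,e,i,T^\al)\}\in U_\al.$$
The map $j_{\al\beta}$ fixes $p$ and $e$, so both statements hold with $\beta$ in place of $\al$.
By $(\ddagger)$, the statements ``$e\in F(w\re\ka_\al)$'' and ``$e\in F(w)$'' both have truth value $i$.
\end{proof}

\begin{corollary}\label{cor.club}
Assume $\AD^+$.
For finite $d$, the principle $\HL_\om(d,\om,\om_1)$ holds with a club as the level set, even for colorings into $\cP(\om)$.
\end{corollary}

\begin{proof}
Identify $\om$ with ${}^d\om$.
The first coordinates of the letters of a word $w$ then give a level sequence $\vec t(w)$ from ${}^{<\om_1}\om$.
Apply Theorem \ref{thm.coherent} to $F(w)=c(\vec t(w))\times\{\emptyset\}$.
Let $S_i$ consist of the nodes agreeing with the $i$-th coordinate of $\vec t(W)$ off $C$.
At each level in $C$, all level sequences from the $S_i$ have the color of $\vec t(W\re\min C)$.
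The proof of Fact \ref{fact.retract} transfers this to subtrees of ${}^{<\om_1}\om$.
\end{proof}

We turn to higher dimensions. Fix $2\le\Gamma\le\om$.
An \emph{embedding} is a map $S:{}^{<\om_1}\Gamma\to{}^{<\om_1}\Gamma$, with an increasing level function $a:\om_1\to\om_1$, such that $\lh(S(t))=a(\lh(t))$ and $S(t)\cat z\sqsubseteq S(t')$ whenever $t\cat z\sqsubseteq t'$.
Its range generates a strong subtree whose level set is the range of $a$.

\begin{definition}
Let $k,m<\om$.
A \emph{$(k,m)$-configuration} $(\vec t,\vec\ell\,)$ consists of nodes $t_0,\dots,t_{k-1}\in{}^\beta\Gamma$, for some $\beta<\om_1$, and \emph{marks} $\ell_0<\dots<\ell_{m-1}<\beta$, such that any two distinct nodes $t_i$ first differ at a mark.
Its \emph{type} is the matrix $\langle t_i(\ell_j):i<k,\ j<m\rangle$.
\end{definition}

An embedding acts on configurations, by $S$ on the nodes and by $a$ on the marks.
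This action preserves types.

\begin{theorem}\label{thm.types}
Assume $\AD^+$.
For each coloring $c$ of the $(k,m)$-configurations by subsets of $\om$, there is an embedding $S$ such that $c(S(\vec t,\vec\ell\,))$ depends only on the type of $(\vec t,\vec\ell\,)$.
\end{theorem}

\begin{proof}
We first find an embedding $S$ such that
\begin{equation}\label{eq.tail}
c(S(\vec t,\vec\ell\,))=c(S(\vec t\re\rho,\vec\ell\,))
\end{equation}
for all $(k,m)$-configurations, where $\rho=\ell_{m-1}+1$ if $m>0$ and $\rho=0$ if $m=0$.

Let $\langle h_n:n<\om\rangle$ list the functions ${}^{<\om}\Gamma\to\Gamma$ which vanish at all but finitely many arguments.
We read a letter $(n,u)\in\Lambda_\xi$ as the instruction $t(\xi)=h_n(t\circ u)$, which computes an entry of a node from finitely many earlier entries.
Given a word $w$, marks $\vec\ell$ below $\lh(w)$ and a matrix $\tau\in{}^{k\times m}\Gamma$, define nodes $t_i$ of length $\lh(w)$ by recursion.
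Put $t_i(\ell_j)=\tau(i,j)$, and follow the instruction $w(\xi)$ at each unmarked $\xi$.
With the marks $\vec\ell$, these nodes form a configuration $x(w,\vec\ell,\tau)$.
Coding pairs $(\tau,n)$ by integers $\langle\tau,n\rangle$, set
$$F(w)=\{(\langle\tau,n\rangle,\vec\ell\,):n\in c(x(w,\vec\ell,\tau))\}\sse\Lambda_{\lh(w)}.$$
Take $W$ and $C$ from Theorem \ref{thm.coherent}, and let $a$ enumerate $C$.
Let $S(t)$ be the node of length $a(\lh(t))$ which has entry $t(\xi)$ at $a(\xi)$ and follows the instructions of $W$ off $C$.
This is an embedding.

Let $(\vec t,\vec\ell\,)$ have length $\beta$ and type $\tau$.
If $\xi<\beta$ is unmarked, then nodes $t_i$ which agree at the marks below $\xi$ also agree at $\xi$.
So there is a least $n$ such that
$$h_n(\langle\tau(i,j):\ell_j<\xi\rangle)=t_i(\xi)\qquad\text{for all }i<k.$$
For each such $\xi$, replace the letter of $W\re a(\beta)$ at $a(\xi)$ by $(n,\langle a(\ell_j):\ell_j<\xi\rangle)$.
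The resulting word $w$ agrees with $W$ off $C$, and
$$x(w,a\circ\vec\ell,\tau)=S(\vec t,\vec\ell\,),\qquad x(w\re a(\rho),a\circ\vec\ell,\tau)=S(\vec t\re\rho,\vec\ell\,).$$
Now \eqref{eq.tail} follows from $F(w\re a(\rho))=F(w)\cap\Lambda_{a(\rho)}$.

We finish by induction on $m$.
For $m=0$, equation \eqref{eq.tail} is the theorem.
For $m>0$, color each $(k,m-1)$-configuration $(\vec s,\vec\ell\,)$ of length $\beta$ by the function
$$\vec z\in{}^k\Gamma\ \longmapsto\ c(S(\langle s_i\cat z_i:i<k\rangle,\vec\ell\cat\beta)),$$
coded as a subset of $\om$.
Let $S'$ be given by the induction hypothesis for this coloring $c'$.
By \eqref{eq.tail}, the color of the image of a $(k,m)$-configuration $(\vec t,\vec\ell\,)$ under $S\circ S'$ is
$$c'(S'(\vec t\re\ell_{m-1},\vec\ell\re(m-1)))\bigl(\langle t_i(\ell_{m-1}):i<k\rangle\bigr).$$
This depends only on the type of $(\vec t,\vec\ell\,)$.
\end{proof}

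Suppose $\Gamma$ is finite.
A strong subtree of finite height $n$, in Milliken's sense, is determined by its $\Gamma^{n-1}$ top nodes in lexicographic order, with its $n-1$ lower levels as marks.
All such configurations have the same type.
This gives Milliken's Theorem at $\om_1$.

\begin{corollary}\label{cor.Milliken}
Assume $\AD^+$, and let $\Gamma\ge2$ and $n\ge1$ be finite.
For every coloring of the strong subtrees of ${}^{<\om_1}\Gamma$ of height $n$ in countably many colors, there is a strong subtree of height $\om_1$ whose strong subtrees of height $n$ all have one color.
\end{corollary}

Let $\mathbb{Q}_{\om_1}$ be ${}^{<\om_1}2$, linearly ordered so that the extensions of $t\cat0$ precede $t$ and the extensions of $t\cat1$ follow $t$.
The \emph{big Ramsey degree} of $n$ in $\mathbb{Q}_{\om_1}$ is the least $D$ such that every coloring of the $n$-element subsets in countably many colors takes at most $D$ values on some order-isomorphic copy of $\mathbb{Q}_{\om_1}$.

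\begin{corollary}\label{cor.degrees}
Assume $\AD^+$.
All big Ramsey degrees of $\mathbb{Q}_{\om_1}$ are finite, and the degree of pairs is exactly $3$.
\end{corollary}

\begin{proof}
Every $n$-element set has the form $\{t_i\re\ell_{g(i)}:i<n\}$ for an $(n,2n-1)$-configuration $(\vec t,\vec\ell\,)$ and a map $g:n\to2n-1$.
Indeed, extend its maximal nodes by zeros, mark the lengths of its nodes and of their meets, and add higher marks if necessary.
Color each configuration by the list, indexed by $g$, of the colors of these sets, and apply Theorem \ref{thm.types}.
The resulting embedding $S$ preserves the linear order.
The color of the $S$-image of a set depends only on the type and on $g$, for which there are finitely many possibilities.

For pairs, let $\psi(t)$ result from $t$ by replacing each $0$ with $000$ and each $1$ with $110$, and then appending $10$.
This map preserves the order, and its range is an antichain.
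If two nodes in its range have different lengths, the longer has entry $0$ at the length of the shorter.
So all increasing pairs from its range give the same type, and $g$ records only how the two lengths compare.
Hence at most three colors occur on the range of $S\circ\psi$.

Conversely, color increasing pairs by how their lengths compare, and let $X$ be a copy of $\mathbb{Q}_{\om_1}$.
Since $X$ is not well-orderable, two of its nodes have equal length.
On either side of any $x\in X$ there is an $\om_1$-sequence of distinct members of $X$.
Their lengths are unbounded, because there is no $\om_1$-sequence of distinct reals.
So all three colors occur on $X$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec.6}

For infinitely many trees, we have obtained the perfect subtree and dense set forms at measurable cardinals, but the strong subtree form only at cardinals which are not measurable.
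The passage from dense sets to strong subtrees in \cite{DH} makes $\ka$ many choices, so it is not available in the model of Theorem \ref{thm.DSHLcon}.

\begin{question}
Is it consistent with ZF that $\HL_2(\om,2,\ka)$ holds at a measurable $\ka$?
\end{question}

By Theorem \ref{thm.wo}, the reals would be well-orderable in such a model.
Similarly, Remark \ref{rem.cohen} confines the last question of \cite{DH} to models in which each $\cP(\al)$, $\al<\ka$, is well-orderable.
We have not settled that case.

Lemma \ref{lem.scheme} needs a finite alphabet, and the proof of Theorem \ref{thm.coherent} needs the words to be countable.

\begin{question}
Does $\ka\to(\ka)^\ka_2$ imply $\HL_\om(2,2,\ka)$, or Milliken's Theorem at $\ka$?
Does AD alone imply Theorem \ref{thm.coherent}?
\end{question}

Under AD, the cardinal $\om_2$ is measurable but is not a strong partition cardinal \cite{Kleinberg}.

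\begin{question}
Does AD imply $\HL_2(2,2,\om_2)$ or $\PHL(\om,2,\om_2)$?
\end{question}

\end{document}
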